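\documentclass[a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A short proof of the vanishing diffusion limit\\ for an Oldroyd-B model in $\mathbb{R}^2_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

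\begin{abstract}
We study an incompressible Oldroyd-B fluid in the upper half plane, with the no-slip condition for the velocity and the Neumann condition for the polymer density and the stress. Wang and Wen proved that, as the stress diffusion $\varepsilon$ tends to zero, the solution converges in $L^\infty$ to that of the non-diffusive model, and they identified a boundary layer in the normal derivatives. We give a short proof of their theorem, with the same rates. It needs no outer correctors, and the error is controlled by a single Gronwall inequality in $W^{1,6}$. The proof also removes the higher order compatibility conditions imposed for the correctors and, for small $\varepsilon$, covers the whole time interval on which the limit solution is given.
\end{abstract}

\noindent\textbf{Key Words:} Oldroyd-B model; vanishing diffusion limit; boundary layers; maximal regularity.

\medskip
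\noindent\textbf{AMS Subject Classification 2020:} 35Q35, 76A10, 76D10.

\tableofcontents

\section{Introduction}

In a dilute polymer solution, the centers of mass of the molecules diffuse. This adds a Laplacian to the constitutive law of Oldroyd \cite{Oldroyd}. Its coefficient is very small \cite{BAB}, and one would like to know what is lost by dropping it, especially near a wall. We consider this question in $\R^2_+=\{(x,y):y>0\}$ for the system
\begin{equation}\label{model}
\begin{cases}
\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla P=\dv\big(\mathbb{T}-(kL\eta+\mathfrak{z}\eta^2)\mathbb{I}\big),\qquad \dv u=0,\\
\partial_t\eta+u\cdot\nabla\eta=\eps\Delta\eta,\\
\partial_t\mathbb{T}+u\cdot\nabla\mathbb{T}-(\nabla u\,\mathbb{T}+\mathbb{T}\,\nabla^\top u)=\eps\Delta\mathbb{T}+\gamma(k\eta\mathbb{I}-\mathbb{T}),
\end{cases}
\end{equation}
with $u=0$, $\partial_y\eta=0$ and $\partial_y\mathbb{T}=0$ on $\{y=0\}$. The unknowns are the velocity $u$, the pressure $P$, the polymer number density $\eta$ and the symmetric extra stress tensor $\mathbb{T}$. The constants $\mu,k,\gamma,L,\mathfrak{z}>0$ are fixed, and $\eps\in(0,1]$.

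We recall some related work. For the non-diffusive model, strong solutions in domains with boundary were constructed by Guillop\'e and Saut \cite{GS} in Hilbert spaces, and by Fern\'andez-Cara, Guill\'en and Ortega \cite{FGO} in the $L^p$ framework. For fixed $\eps>0$ in two dimensions, Barrett and Boyaval \cite{BB} obtained global weak solutions, and Constantin and Kliegl \cite{CK} obtained global strong solutions in the plane. Creeping flows in bounded domains were recently treated by Wang, Zhang and Zhang \cite{WZZ}. The limit $\eps\to0$ was studied numerically for steady flows by Chupin and Martin \cite{CM}, and was justified in the whole space by Huang, Wang, Wen and Zi \cite{HWWZ}.

The half plane problem was solved by Wang and Wen \cite{WW}, and theirs is the only proof known to us. They construct two outer correctors, three inner profiles for $(\eta,\mathbb{T})$, and inner velocity profiles up to order $\eps^{5/2}$. They then estimate the error by a hierarchy of anisotropic energy inequalities. Our purpose is to prove their theorem by a much shorter argument.

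\subsection{Reformulation of the problem}

As in \cite{WW}, let $\tau=\mathbb{T}-k\eta\mathbb{I}$ and absorb the isotropic terms into the pressure. We treat $S=(\eta,\tau)$ as one unknown, and write $S_{ij}=\tau_{ij}$ and $\dv S=\dv\tau$. For a $2\times2$ matrix $M$, put
\[
\Gamma S=(0,\gamma\tau),\qquad B(M,S)=\big(0,\;M\tau+\tau M^\top+k\eta(M+M^\top)\big).
\]
The map $B$ is bilinear. With $(\nabla u)_{ij}=\partial_ju_i$, the problem becomes
\begin{equation}\label{main}
\begin{cases}
\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla p=\dv S,\qquad \dv u=0,\\
\partial_tS+u\cdot\nabla S+\Gamma S-\eps\Delta S=B(\nabla u,S),\\
(u,\partial_yS)|_{y=0}=0,\qquad (u,S)|_{t=0}=(u_0,S_0).
\end{cases}
\end{equation}
The limit problem is
\begin{equation}\label{limit}
\begin{cases}
\partial_t\bar u+\bar u\cdot\nabla\bar u-\mu\Delta\bar u+\nabla\bar p=\dv\bar S,\qquad \dv\bar u=0,\\
\partial_t\bar S+\bar u\cdot\nabla\bar S+\Gamma\bar S=B(\nabla\bar u,\bar S),\\
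\bar u|_{y=0}=0,\qquad (\bar u,\bar S)|_{t=0}=(u_0,S_0).
\end{cases}
\end{equation}

\subsection{Notation}

\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$. The constant $C$ may depend on the fixed parameters, on $T$ and on $(\bar u,\bar S)$, but not on $\eps$.
\item $\delta=\sqrt\eps$ and $\langle z\rangle=\sqrt{1+z^2}$. For a function $F(x,z,t)$ we set $[F](x,y,t)=F(x,y/\delta,t)$.
\item $a|_0$ is the trace of $a$ on $\{y=0\}$ or on $\{z=0\}$.
\item The subscripts $x,z,t$ on a function denote derivatives. Numerical subscripts denote components.
\item Function spaces are taken over $\R^2_+$, except that $H^m_x=H^m(\R)$. We write $\|\cdot\|_r=\|\cdot\|_{L^r}$ and $L^q_tX=L^q(0,t;X)$.
\item $e_1=(1,0)^\top$ and $E=\begin{pmatrix}0&1\\0&0\end{pmatrix}$.
\end{itemize}

\subsection{Main results}

The boundary layer is described by the linear operator
\begin{equation}\label{defL}
\cL\Psi=\Psi_t-\Psi_{zz}+A(x,t)\Psi,\qquad
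A\Psi=\Gamma\Psi-B(\nabla\bar u|_0,\Psi)+\mu^{-1}\Psi_{12}B(E,\bar S|_0).
\end{equation}
Let $\Phi(x,z,t)$, $z>0$, be the solution, constructed in Section \ref{sec:reg}, of
\begin{equation}\label{Phi}
\cL\Phi=0,\qquad \Phi_z|_0=-\partial_y\bar S|_0,\qquad \Phi|_{t=0}=0.
\end{equation}
We have $\nabla\bar u|_0=(\partial_y\bar u_1|_0)E$, and the matrix part of $B(E,S)$ has the entries $2\tau_{12}$, $\tau_{22}+k\eta$ and $0$ in the positions $11$, $12$ and $22$. Hence \eqref{Phi} is the system (3.2)--(3.5) of \cite{WW}, and $\Phi=(\eta^{B,1},\tau^{B,1})$ in the notation of that paper.

\begin{theorem}\label{thm}
Let $0<T<\infty$, and let $(\bar u,\bar S)\in L^\infty_TH^{11}$ be a solution of \eqref{limit} with $\partial_t\bar u\in L^\infty_TL^2$. Assume that
\begin{equation}\label{compat}
\partial_yS_0|_0=0.
\end{equation}
Then there are constants $c,C>0$ with the following property. For every $\eps\in(0,1]$, problem \eqref{main} has a unique solution $(u^\eps,S^\eps)$ on $[0,T_\eps]$, where $T_\eps=\min\{T,c\eps^{-6}\}$, such that
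\[
(u^\eps,S^\eps),\ \partial_x(u^\eps,S^\eps)\in C([0,T_\eps];H^2).
\]
For $0\le t\le T_\eps$ it satisfies
\begin{align}
\|u^\eps-\bar u\|_\infty+\big\|S^\eps-\bar S-\sqrt\eps\,[\Phi]\big\|_\infty&\le C\eps,\label{rate0}\\
\|\nabla(u^\eps-\bar u)\|_\infty+\big\|\nabla\big(S^\eps-\bar S-\sqrt\eps\,[\Phi]\big)\big\|_\infty&\le C\sqrt\eps.\label{rate1}
\end{align}
In particular, on the interval $[0,T_\star]$ with $T_\star=\min\{T,c\}$, which does not depend on $\eps$,
\begin{equation}\label{rateWW}
\begin{aligned}
\|u^\eps-\bar u\|_\infty&\le C\eps,&\qquad \|S^\eps-\bar S\|_\infty&\le C\sqrt\eps,\\
\|\partial_yu^\eps-\partial_y\bar u\|_\infty&\le C\sqrt\eps,&\qquad
\big\|\partial_yS^\eps-\partial_y\bar S-[\Phi_z]\big\|_\infty&\le C\sqrt\eps.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.3]{WW}. That theorem is stated for a limit solution $(u^{I,0},\eta^{I,0},\tau^{I,0})\in L^\infty_{T_0}H^{14}$ with $\partial_tu^{I,0}\in L^\infty_{T_0}H^{12}$, and its six estimates are \eqref{rateWW}. We take this solution as $(\bar u,\bar S)$, with $T=T_0$. No estimate from \cite{WW} is used below.
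\end{remark}

\begin{remark}
Condition \eqref{compat} is necessary for the conclusion, because a solution in $C([0,T_\star];H^2)$ satisfies the Neumann condition at $t=0$ too. It is used tacitly in the proof of \cite[Lemma 3.5]{WW}. We do not need the conditions $\partial_t^j\partial_y\bar S|_{y=t=0}=0$, $1\le j\le5$, of that paper, nor those of its Remark 3.7.
\end{remark}

\begin{remark}
For small $\eps$ we have $T_\eps=T$. By \eqref{rate0}, the rate $\sqrt\eps$ for $S^\eps-\bar S$ on $[0,T]$ is sharp whenever $\partial_y\bar S|_0\not\equiv0$.
\end{remark}

\subsection*{Main ideas}

We measure the error of the stress in $W^{1,6}$. This space is an algebra, the transport--diffusion equation propagates it uniformly in $\eps$, and maximal regularity for the Stokes system returns $\nabla u$ in the same space. An error of size $\eps$ in $W^{1,6}$ is enough for the whole theorem. Indeed, parabolic smoothing over a time of length $\eps$ bounds the gradient in $L^\infty$ at the cost of a factor $\eps^{-1/2}$ (Lemma \ref{lem:TD}).

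We may therefore leave a residual of size $\eps$ in $W^{1,6}$. The term $\eps\Delta\bar S$ already has this size, so no outer corrector is required. Near the wall, we express the velocity corrector explicitly through the stress profile. The residual left by $\Phi$ is then removed in one piece, without expansion in powers of $\sqrt\eps$, by solving one more equation for the same operator $\cL$.

Several ingredients come from earlier work. The profile $\Phi$, the form of the velocity and pressure layers, and the lifting of their traces by a stream function are taken from \cite{WW}. Linear layers of amplitude $\sqrt\eps$ are familiar from the inviscid limit with Navier conditions; see Iftimie and Sueur \cite{IS}. Pairing a stress in $W^{1,p}$ with a velocity in $W^{2,p}$ is the method of \cite{FGO} for $\eps=0$.

\medskip

Section \ref{sec:ineq} contains two linear estimates. Section \ref{sec:approx} constructs the approximate solution, and Section \ref{sec:proof} proves Theorem \ref{thm}.

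\section{Some inequalities}\label{sec:ineq}

The first estimate is classical.

\begin{lemma}\label{lem:Stokes}
Let $0<t\le T$ and $F\in L^2_tL^2\cap L^6_tL^6$. Let $v\in H^1(0,t;L^2)\cap L^2_tH^2$ solve
\[
\partial_tv-\mu\Delta v+\nabla q=F,\qquad \dv v=0,\qquad v|_0=0,\qquad v|_{t=0}=0.
\]
Then $v\in C([0,t];W^{1,6}\cap W^{1,\infty})$, and
\[
\|v\|_{L^6_tW^{2,6}}+\|v\|_{L^\infty_tW^{1,6}}+\|v\|_{L^\infty_tW^{1,\infty}}\le C(\mu,T)\|F\|_{L^6_tL^6}.
\]
\end{lemma}

\begin{proof}
Extending $F$ by zero, we may assume that $t=T$. The solution is given by Duhamel's formula with the Stokes semigroup and the Helmholtz projection, and these do not depend on the Lebesgue exponent. The maximal regularity theorem for the half space \cite{GiSo,DHP} states that
\[
\|\partial_tv\|_{L^r_TL^r}+\|\nabla^2v\|_{L^r_TL^r}\le C\|F\|_{L^r_TL^r},\qquad 1<r<\infty.
\]
Take $r=6$, and integrate in time to bound $v$ itself. The claim follows from the trace embedding
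\[
W^{1,6}(0,T;L^6)\cap L^6_TW^{2,6}\subset C([0,T];W^{5/3,6})
\]
and the Sobolev embedding $W^{5/3,6}\subset W^{1,6}\cap W^{1,\infty}$.
\end{proof}

The second estimate is uniform in the diffusion.

\begin{lemma}\label{lem:TD}
Let $0<t\le T$, $0<\eps\le1$ and $F\in L^6_tW^{1,6}$. Let $a\in L^\infty_tW^{1,\infty}$ satisfy $\dv a=0$ and $a|_0=0$. If $R\in L^\infty_tH^2\cap W^{1,\infty}(0,t;L^2)$ solves
\[
\partial_tR+a\cdot\nabla R-\eps\Delta R=F,\qquad \partial_yR|_0=0,\qquad R|_{t=0}=0,
\]
then
\[
\|R\|_{L^\infty_tW^{1,6}}+\sqrt\eps\,\|\nabla R\|_{L^\infty_tL^\infty}\le C\|F\|_{L^6_tW^{1,6}},
\]
where $C$ depends only on $T$ and on a bound for $\|a\|_{L^\infty_tW^{1,\infty}}$.
\end{lemma}

\begin{proof}
We may take $R$ scalar. Extend $R,F,a_1$ evenly in $y$, and $a_2$ oddly. By the boundary conditions, the regularity assumptions, the identity $\dv a=0$ and the equation then hold in $\R^2$.

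Put $J=F-a\cdot\nabla R$. It belongs to $L^6_tL^6$, since $H^2\subset W^{1,6}$. For $0<s\le t$ and $\sigma=\min\{s,\eps\}$, Duhamel's formula gives
\[
\nabla R(s)=e^{\eps\sigma\Delta}\nabla R(s-\sigma)+\int_0^\sigma\nabla e^{\eps\theta\Delta}J(s-\theta)\dd\theta .
\]
The first term vanishes if $s\le\eps$. From $L^6(\R^2)$ to $L^\infty(\R^2)$, the operators $e^{\theta\Delta}$ and $\nabla e^{\theta\Delta}$ have norms $C\theta^{-1/6}$ and $C\theta^{-2/3}$. By H\"older's inequality,
\begin{equation}\label{smooth}
\begin{aligned}
\|\nabla R(s)\|_\infty&\le C\eps^{-1/3}\|\nabla R\|_{L^\infty_tL^6}+C\Big(\int_0^\eps(\eps\theta)^{-4/5}\dd\theta\Big)^{5/6}\|J\|_{L^6_tL^6}\\
&\le C\eps^{-1/2}\big(\|\nabla R\|_{L^\infty_tL^6}+\|F\|_{L^6_tL^6}\big).
\end{aligned}
\end{equation}

In particular, $R$ and $\nabla R$ belong to $L^\infty_t(H^1\cap L^\infty)$, and their time derivatives belong to $L^\infty_tH^{-1}$. We may therefore test the equation with $R^5$, and test
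\[
(\partial_t+a\cdot\nabla-\eps\Delta)\partial_iR=\partial_iF-\partial_ia\cdot\nabla R
\]
with $(\partial_iR)^5$. The transport terms vanish and the diffusion terms are nonnegative. Thus $Y=\|R\|_{W^{1,6}}$ satisfies
\[
\frac{\mathrm d}{\mathrm ds}Y^6\le C\|\nabla a\|_\infty Y^6+C\|F\|_{W^{1,6}}Y^5 .
\]
Gronwall's inequality gives $\sup Y\le C\|F\|_{L^1_tW^{1,6}}$. Together with \eqref{smooth}, this proves the lemma.
\end{proof}

\section{Construction of an approximate solution}\label{sec:approx}

\subsection{Asymptotic analysis}\label{sec:asym}

Let $\Psi(x,z,t)$ be a profile with values in the same space as $S$, decaying rapidly as $z\to\infty$. We attach a velocity and a pressure to it and compute the residuals exactly. The computation applies to the profiles constructed in Section \ref{sec:reg}.

Write $IF=\int_z^\infty F\dd z'$, so that $\partial_zIF=-F$. Define
\begin{equation}\label{psi}
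D=\partial_x(\Psi_{11}-\Psi_{22}),\qquad \psi=\mu^{-1}I^2(\delta ID-\Psi_{12}),\qquad \pi=I\partial_x(\mu\psi_{zz}-\Psi_{12}).
\end{equation}
The velocity corrector is
\begin{equation}\label{w}
w=\delta^2([V]+h),\qquad V=(\psi_z,-\delta\psi_x)^\top,\qquad
h=(-\partial_y,\partial_x)^\top\Big((\delta\psi|_0+y\,\psi_z|_0)\,e^{-y^2}\Big).
\end{equation}
Thus $w=(\partial_y,-\partial_x)^\top\chi$ with $\chi=\delta^3[\psi]-\delta^2(\delta\psi|_0+y\,\psi_z|_0)e^{-y^2}$. Since $\chi|_0=\partial_y\chi|_0=0$, we have
\begin{equation}\label{wbc}
\dv w=0,\qquad w|_0=0.
\end{equation}
From $\mu\psi_{zz}=\delta ID-\Psi_{12}$ we obtain
\begin{equation}\label{gradw}
\nabla w=-\frac{\delta}{\mu}[\Psi_{12}]E+\delta^2\big([G]+\nabla h\big),\qquad
G=\begin{pmatrix}\psi_{xz}&\mu^{-1}ID\\-\delta\psi_{xx}&-\psi_{xz}\end{pmatrix}.
\end{equation}
For fixed $\delta$, the functions $V,h,G$ depend linearly on $\Psi$. Now set
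\begin{equation}\label{ansatz}
u^a=\bar u+w,\qquad S^a=\bar S+\delta[\Psi],\qquad p^a=\bar p+\delta[\Psi_{22}]+\delta^2[\pi],
\end{equation}
and denote the residuals by
\begin{align*}
f&=\partial_tu^a+u^a\cdot\nabla u^a-\mu\Delta u^a+\nabla p^a-\dv S^a,\\
g&=\partial_tS^a+u^a\cdot\nabla S^a+\Gamma S^a-\eps\Delta S^a-B(\nabla u^a,S^a).
\end{align*}

\begin{lemma}\label{lem:identities}
We have
\begin{align}
f&=\partial_tw+u^a\cdot\nabla w+w\cdot\nabla\bar u-\mu\delta^2\big([V_{xx}]+\Delta h\big)+\delta^2[\pi_x]e_1,\label{f}\\
g&=\delta^2\big(h\cdot\nabla\bar S-B(\nabla h,\bar S)-\Delta\bar S\big)+\big[\delta\cL\Psi+\delta^2\cN(\Psi)\big].\label{g}
\end{align}
Here $\cN(\Psi)=\cN_1\Psi+\cN_2(\Psi,\Psi)$, with the linear and bilinear maps
\begin{align*}
\cN_1\Psi={}&-\delta\Psi_{xx}+\frac{\bar u_1}{\delta}\Psi_x+\frac{\bar u_2}{\delta^2}\Psi_z+V\cdot\nabla\bar S-B(G,\bar S)\\
&-B\Big(\frac{\nabla\bar u-\nabla\bar u|_0}{\delta},\Psi\Big)+\frac{\Psi_{12}}{\mu}B\Big(E,\frac{\bar S-\bar S|_0}{\delta}\Big),\\
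\cN_2(\Psi,\Xi)={}&\delta(V_1+h_1)\Xi_x+(V_2+h_2)\Xi_z+B\big(\mu^{-1}\Psi_{12}E-\delta G-\delta\nabla h,\;\Xi\big).
\end{align*}
In these formulas $V,h,G$ are built from $\Psi$, and all functions of $y$ are evaluated at $y=\delta z$.
\end{lemma}

\begin{proof}
By \eqref{psi}, $\mu\psi_{zzz}=-\delta D-\partial_z\Psi_{12}$ and $\pi_z=\partial_x(\Psi_{12}-\mu\psi_{zz})$. Hence
\begin{align*}
\mu\delta^2\partial_y^2[V]+\delta\dv[\Psi]
&=\begin{pmatrix}[\mu\psi_{zzz}+\delta\partial_x\Psi_{11}+\partial_z\Psi_{12}]\\ [-\mu\delta\psi_{xzz}+\delta\partial_x\Psi_{12}+\partial_z\Psi_{22}]\end{pmatrix}
=\begin{pmatrix}[\delta\partial_x\Psi_{22}]\\ [\partial_z\Psi_{22}+\delta\pi_z]\end{pmatrix}\\
&=\nabla(p^a-\bar p)-\delta^2[\pi_x]e_1 .
\end{align*}
Subtracting the momentum equation of \eqref{limit} from $f$ now gives \eqref{f}.

Subtracting the stress equation of \eqref{limit} from $g$ gives
\begin{align*}
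g={}&-\delta^2\Delta\bar S+\delta[\Psi_t-\Psi_{zz}+\Gamma\Psi]-\delta^3[\Psi_{xx}]+\delta u^a_1[\Psi_x]+u^a_2[\Psi_z]+w\cdot\nabla\bar S\\
&-\delta B(\nabla\bar u,[\Psi])-B(\nabla w,\bar S)-\delta B(\nabla w,[\Psi]).
\end{align*}
Insert \eqref{w} and \eqref{gradw}. In the two terms $-\delta B(\nabla\bar u,[\Psi])$ and $\delta\mu^{-1}[\Psi_{12}]B(E,\bar S)$, add and subtract the traces of $\nabla\bar u$ and $\bar S$. This gives \eqref{g}.
\end{proof}

\subsection{Regularity of the inner layer profiles}\label{sec:reg}

Profiles are allowed to depend on $\delta$, and all bounds are uniform in $\delta\in(0,1]$ and $t\in[0,T]$. For an integer $m\ge1$, we write $F\in\cP^m$ if
\begin{equation}\label{class}
\sup_{\delta,\,t,\,z\ge0}\ \langle z\rangle^N\big(\|F\|_{H^m_x}+\|F_z\|_{H^m_x}\big)<\infty
\end{equation}
for every $N$. We write $\Psi\in\cQ^m$ if $\Psi,\Psi_z\in\cP^m$. If \eqref{class} holds for $N=-2$, we call $F$ a \emph{coefficient of order $m$}.

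Since $H^m_x$ is an algebra, $\cP^m$ is stable under multiplication by coefficients of order $m$, and in particular under products. It is also stable under $I$ and under multiplication by $z$, and $\partial_x\cP^{m+1}\subset\cP^m$. Since $H^1_x\subset L^r(\R)$ for $2\le r\le\infty$, we have, for these $r$,
\begin{equation}\label{scale}
\|[F]\|_r\lesssim1\quad\text{if }F\in\cP^1,\qquad
\delta\|\nabla[F]\|_r+\|y\nabla[F]\|_r\lesssim1\quad\text{if }F\in\cP^2.
\end{equation}

\begin{lemma}\label{lem:profile}
Let $1\le m\le8$ and $F\in\cP^m$, and let $b\in W^{1,\infty}(0,T;H^m_x)$ satisfy $b|_{t=0}=0$. Then the problem
\[
\cL\Psi=F,\qquad \Psi_z|_0=b,\qquad \Psi|_{t=0}=0
\]
has a unique solution $\Psi\in\cQ^m$. Moreover, $\langle z\rangle^N\|\Psi_t\|_{H^m_x}$ is bounded for every $N$.
\end{lemma}

\begin{proof}
By the trace theorem, $\nabla\bar u|_0$ and $\bar S|_0$ belong to $L^\infty_TH^8_x$. So the matrix $A$ in \eqref{defL} acts boundedly on $H^m_x$, and so does the solution operator $M(t,s)$ of the ordinary differential equation $\partial_t+A$. Since $\cL(be^{-z})\in\cP^m$, we may replace $\Psi$ by $\Psi+be^{-z}$ and assume that $b=0$.

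Extend $F$ evenly in $z$, which keeps it Lipschitz in $z$. Let $K(t)$ be the heat kernel on $\R$. As $A$ does not depend on $z$, a solution is
\[
\Psi(t)=\int_0^tM(t,s)\,K(t-s)*_zF(s)\dd s .
\]
We compute $\Psi_z$ by differentiating $F$, and $\Psi_{zz}$ by putting one derivative on $F$ and one on $K$. The inequalities
\[
\|\langle z\rangle^NK(t)\|_{L^1(\R)}+\sqrt t\,\|\langle z\rangle^NK_z(t)\|_{L^1(\R)}\le C_{N,T},\qquad
\langle z\rangle\le2\langle z-z'\rangle\langle z'\rangle
\]
then show that $\Psi\in\cQ^m$. Being even and $C^1$ in $z$, the function $\Psi$ satisfies $\Psi_z|_0=0$. The bound for $\Psi_t$ follows from the equation, and uniqueness follows from the $L^2$ energy estimate.
\end{proof}

\begin{lemma}\label{lem:N}
Let $5\le m\le8$ and $\Psi,\Xi\in\cQ^m$. Then
\begin{equation}\label{reg}
V,\pi\in\cP^{m-2},\qquad G\in\cP^{m-3},\qquad \|h\|_{H^{m-2}}\lesssim1,
\end{equation}
and $\cN_1\Psi$ and $\cN_2(\Psi,\Xi)$ belong to $\cP^{m-3}$.
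\end{lemma}

\begin{proof}
By \eqref{psi}, $\psi,\psi_z,\psi_{zz}\in\cP^{m-1}$. This gives \eqref{reg}, and shows that $h$ and $\nabla h$, evaluated at $y=\delta z$, are coefficients of order $m-3$.

The derivatives of $(\bar u,\bar S)$ of order at most two are bounded in $H^5_x$, uniformly in $y$. Also $\bar u|_0=0$ and $\partial_y\bar u_2|_0=-\partial_x\bar u_1|_0=0$. By Taylor's formula, the functions
\[
\bar S,\quad \nabla\bar S,\quad \frac{\bar u_1}{\delta},\quad \frac{\bar u_2}{\delta^2},\quad \frac{\nabla\bar u-\nabla\bar u|_0}{\delta},\quad \frac{\bar S-\bar S|_0}{\delta},
\]
evaluated at $y=\delta z$, are coefficients of order $5$. For instance, $\delta^{-2}\bar u_2$ and its $z$-derivative have $H^5_x$ norms at most $Cz^2$ and $Cz$. Every term of $\cN_1$ and $\cN_2$ is therefore an element of $\cP^{m-3}$, or the product of such an element with a coefficient of order $m-3$.
\end{proof}

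\subsection{An approximate solution}\label{sec:choice}

By \eqref{limit}, $\partial_t\bar S\in L^\infty_TH^{10}$. Hence $b=-\partial_y\bar S|_0$ belongs to $W^{1,\infty}(0,T;H^8_x)$, and it vanishes at $t=0$ by \eqref{compat}. Lemma \ref{lem:profile} gives the solution $\Phi\in\cQ^8$ of \eqref{Phi}. By Lemma \ref{lem:N}, $\cN(\Phi)\in\cP^5$. So Lemma \ref{lem:profile} also gives $\Phi'\in\cQ^5$ such that
\begin{equation}\label{Phiprime}
\cL\Phi'=-\cN(\Phi),\qquad \Phi'_z|_0=0,\qquad \Phi'|_{t=0}=0.
\end{equation}
From now on, $(u^a,S^a,p^a)$ is defined by \eqref{ansatz} with
\[
\Psi=\Phi+\delta\Phi'\in\cQ^5 .
\]
By \eqref{Phi}, \eqref{wbc} and \eqref{Phiprime},
\begin{equation}\label{abc}
\dv u^a=0,\qquad (u^a,\partial_yS^a)|_0=0,\qquad (u^a,S^a)|_{t=0}=(u_0,S_0).
\end{equation}
If $(u,S)$ solves \eqref{main}, the error $(v,R)=(u-u^a,S-S^a)$ therefore satisfies
\begin{equation}\label{error}
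\begin{cases}
\partial_tv-\mu\Delta v+\nabla q=\mathfrak F,\qquad \dv v=0,\\
\partial_tR+u\cdot\nabla R-\eps\Delta R=\mathfrak G,\\
(v,\partial_yR)|_0=0,\qquad (v,R)|_{t=0}=0,
\end{cases}
\end{equation}
where $q=p-p^a$ and
\begin{align*}
\mathfrak F&=\dv R-u^a\cdot\nabla v-v\cdot\nabla u-f,\\
\mathfrak G&=-\Gamma R+B(\nabla u^a,R)+B(\nabla v,S)-v\cdot\nabla S^a-g.
\end{align*}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Estimates for the source terms}

\begin{lemma}\label{lem:source}
For each $\eps$, the pair $(u^a,S^a)$ belongs to $L^\infty_TH^2\cap W^{1,\infty}(0,T;L^2)$. Uniformly in $t\in[0,T]$,
\begin{gather}
\|w\|_\infty+\delta\|\nabla w\|_\infty\lesssim\eps,\label{west}\\
\|(u^a,S^a)\|_{W^{1,\infty}}+\|u^a\|_{W^{2,6}}+\|S^a\|_{W^{1,6}}+\big\|\min\{1,y\}\nabla^2S^a\big\|_6\lesssim1,\label{aest}\\
\|f\|_2+\|f\|_6+\|g\|_{W^{1,6}}\lesssim\eps.\label{fgest}
\end{gather}
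\end{lemma}

\begin{proof}
By \eqref{reg} with $m=5$, we have $V,\pi\in\cP^3$ and $G\in\cP^2$, and $h$ is bounded in $H^3\subset W^{2,6}\cap W^{1,\infty}$. The bound for $\Psi_t$ in Lemma \ref{lem:profile}, inserted into \eqref{psi}, gives $\psi_t,\psi_{zt}\in\cP^4$. Hence $V_t\in\cP^3$, and $h_t$ is bounded in $H^3$. Also
\[
\nabla(\delta[\Psi])=[(\delta\Psi_x,\Psi_z)],\qquad (\delta\Psi_x,\Psi_z)\in\cP^4.
\]
With \eqref{w}, \eqref{gradw} and \eqref{scale}, these facts give the stated regularity, \eqref{west} and \eqref{aest}.

Let $r\in\{2,6\}$. Since $u^a|_0=0$, \eqref{aest} implies $|u^a|\lesssim\min\{1,y\}$. By \eqref{scale},
\[
\|u^a\cdot\nabla w\|_r\lesssim\delta^2\big(\|y\nabla[V]\|_r+\|\nabla h\|_r\big)\lesssim\delta^2.
\]
Each of the other terms in \eqref{f} is $\delta^2$ times a function bounded in $L^r$. This proves the bound for $f$.

The first term of \eqref{g} is $O(\delta^2)$ in $W^{1,6}$. For the second, \eqref{Phi} and \eqref{Phiprime} give
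\[
\delta\cL\Psi+\delta^2\cN(\Psi)=\delta^2\big(\cN(\Phi+\delta\Phi')-\cN(\Phi)\big)
=\delta^3\big(\cN_1\Phi'+\cN_2(\Phi,\Phi')+\cN_2(\Phi',\Psi)\big).
\]
By Lemma \ref{lem:N}, this is $\delta^3$ times an element of $\cP^2$. By \eqref{scale}, its contribution to $\|g\|_{W^{1,6}}$ is $O(\delta^2)$.
\end{proof}

\subsection{Wellposedness for fixed diffusion}

For fixed $\eps$, system \eqref{main} is semilinear parabolic. Constants in this subsection may depend on $\eps$.

\begin{lemma}\label{lem:local}
Problem \eqref{main} has a unique maximal solution $U=(u,S)$ with
\[
U,\ \partial_xU\in C([0,T_{\max});H^2)\cap C^1([0,T_{\max});L^2).
\]
If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\|U(t)\|_{W^{1,\infty}}=\infty$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Helmholtz projection onto $L^2_\sigma$, and let $\cH=\{U\in L^2_\sigma\times L^2:\partial_xU\in L^2\}$. The operator $\cA U=(-\mu\mathbb P\Delta u,-\eps\Delta S)$, with the boundary conditions of \eqref{main}, commutes with translations in $x$. It is therefore self-adjoint and nonnegative on $\cH$, with
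\begin{align*}
D(\cA)&=\{U\in\cH:\ U,\partial_xU\in H^2,\ (u,\partial_yS)|_0=0\},\\
\cV:=D(\cA^{1/2})&=\{U\in\cH:\ U,\partial_xU\in H^1,\ u|_0=0\}.
\end{align*}
The system reads $U'+\cA U=\cK(U)$, where
\[
\cK(U)=\big(\mathbb P(\dv S-u\cdot\nabla u),\ B(\nabla u,S)-u\cdot\nabla S-\Gamma S\big).
\]
Since $\cV\subset L^\infty_yH^1_x$ and $H^1_x$ is an algebra, $\cK:\cV\to\cH$ is Lipschitz on bounded sets. Moreover, $\|e^{-s\cA}\|_{\cH\to\cV}\le C(1+s^{-1/2})$. The contraction principle gives a unique maximal mild solution in $C([0,T_{\max});\cV)$, whose $\cV$ norm is unbounded if $T_{\max}<\infty$.

By \eqref{compat}, $U(0)\in D(\cA)$. Duhamel's formula then shows that $U$ is H\"older continuous in $\cV$ on each $[0,t]\subset[0,T_{\max})$. So $\cK(U)$ is H\"older continuous in $\cH$. For an analytic semigroup, a H\"older continuous force and an initial value in $D(\cA)$ give $U\in C([0,t];D(\cA))\cap C^1([0,t];\cH)$; see \cite[Chapter 4, Theorem 3.5]{Pazy}.

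Finally, the product rule gives $\|\cK(U)\|_\cH\le C(1+\|U\|_{W^{1,\infty}})\|U\|_\cV$. Testing the equation with $(1+\cA)U$ and using Gronwall's inequality, we see that $\|U\|_\cV$ stays bounded on finite intervals as long as $\|U\|_{W^{1,\infty}}$ does.
\end{proof}

\subsection{Estimates for the error terms}

\begin{proposition}\label{prop:error}
There is $c>0$, independent of $\eps$, such that for all $t<T_{\max}$ with $t\le T_\eps=\min\{T,c\eps^{-6}\}$,
\begin{equation}\label{errest}
\|v(t)\|_{W^{1,\infty}}+\|R(t)\|_{W^{1,6}}+\sqrt\eps\,\|\nabla R(t)\|_\infty\lesssim\eps.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\le T$ and $t<T_{\max}$. By Lemmas \ref{lem:source} and \ref{lem:local}, $(v,R)\in L^\infty_tH^2\cap W^{1,\infty}(0,t;L^2)$. Hence $R\in C([0,t];W^{1,6})$ and $\mathfrak F\in L^\infty_t(L^2\cap L^6)$, and Lemma \ref{lem:Stokes} applies to $v$. It follows that
\[
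X(t)=\sup_{0\le s\le t}\big(\|v(s)\|_{W^{1,6}}+\|v(s)\|_{W^{1,\infty}}+\|R(s)\|_{W^{1,6}}\big)
\]
is continuous, with $X(0)=0$.

Suppose that $X(t)\le1$. By \eqref{aest}, $\|u\|_{W^{1,\infty}}+\|S\|_{W^{1,6}}\lesssim1$ on $[0,t]$. By \eqref{fgest}, $\|\mathfrak F(s)\|_6\lesssim X(s)+\eps$ for $s\le t$. Lemma \ref{lem:Stokes} yields
\begin{equation}\label{vest}
\|v\|_{L^6_tW^{2,6}}+\|v\|_{L^\infty_tW^{1,6}}+\|v\|_{L^\infty_tW^{1,\infty}}\lesssim\|X+\eps\|_{L^6(0,t)}.
\end{equation}
Since $v|_0=0$, we have $|v|\lesssim\min\{1,y\}\|v\|_{W^{1,\infty}}$. So \eqref{aest} gives
\[
\|v\cdot\nabla S^a\|_{W^{1,6}}\lesssim\|v\|_{W^{1,\infty}}\big(\|\nabla S^a\|_6+\|\min\{1,y\}\nabla^2S^a\|_6\big)\lesssim X(s).
\]
For the other terms of $\mathfrak G$ we use \eqref{aest}, \eqref{fgest} and the algebra property of $W^{1,6}$. The result is
\[
\|\mathfrak G(s)\|_{W^{1,6}}\lesssim X(s)+\eps+\|v(s)\|_{W^{2,6}}.
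\]
Lemma \ref{lem:TD} with $a=u$, together with \eqref{vest}, now gives
\begin{equation}\label{closed}
X(t)+\sqrt\eps\,\|\nabla R\|_{L^\infty_tL^\infty}\lesssim\|X+\eps\|_{L^6(0,t)}.
\end{equation}
The same inequality holds at all earlier times. Raising it to the sixth power and applying Gronwall's inequality, we find $C_0$, independent of $\eps$ and $t$, such that
\[
X(t)\le1\quad\Longrightarrow\quad X(t)\le C_0\,\eps\,t^{1/6}.
\]
Take $c=(2C_0)^{-6}$. Then $C_0\eps t^{1/6}\le\frac12$ for $t\le T_\eps$. By continuity, $X(t)\le C_0\eps t^{1/6}$ for all $t\le T_\eps$ with $t<T_{\max}$. Inserting this into \eqref{closed} proves \eqref{errest}.
\end{proof}

\subsection{Completion of the proof}

Suppose that $T_{\max}\le T_\eps$. Then \eqref{aest}, \eqref{errest} and the embedding $W^{1,6}\subset L^\infty$ bound $(u,S)$ in $W^{1,\infty}$ on $[0,T_{\max})$, which contradicts Lemma \ref{lem:local}. Hence $T_{\max}>T_\eps$, and $(u^\eps,S^\eps)=(u,S)$ exists on $[0,T_\eps]$ with the stated regularity.

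By construction,
\[
u^\eps-\bar u=w+v,\qquad S^\eps-\bar S-\delta[\Phi]=\delta^2[\Phi']+R.
\]
The terms $w$, $\delta^2[\Phi']$ and $(v,R)$ are $O(\eps)$ in $L^\infty$, and their gradients are $O(\sqrt\eps)$ in $L^\infty$, by \eqref{west}, \eqref{scale} and \eqref{errest} respectively. This proves \eqref{rate0} and \eqref{rate1}. Finally, $T_\eps\ge T_\star$, the profile $\Phi$ is bounded, and $\partial_y(\delta[\Phi])=[\Phi_z]$. These facts give \eqref{rateWW} and complete the proof of Theorem \ref{thm}. \qed

\begin{thebibliography}{99}

\bibitem{BB} J. W. Barrett, S. Boyaval, Existence and approximation of a (regularized) Oldroyd-B model, Math. Models Methods Appl. Sci. 21 (2011), 1783--1837.

\bibitem{BAB} A. V. Bhave, R. C. Armstrong, R. A. Brown, Kinetic theory and rheology of dilute, nonhomogeneous polymer solutions, J. Chem. Phys. 95 (1991), 2988--3000.

\bibitem{CM} L. Chupin, S. Martin, Stationary Oldroyd model with diffusive stress: mathematical analysis of the model and vanishing diffusion process, J. Non-Newtonian Fluid Mech. 218 (2015), 27--39.

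\bibitem{CK} P. Constantin, M. Kliegl, Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress, Arch. Ration. Mech. Anal. 206 (2012), 725--740.

\bibitem{DHP} W. Desch, M. Hieber, J. Pr\"uss, $L^p$-theory of the Stokes equation in a half space, J. Evol. Equ. 1 (2001), 115--142.

\bibitem{FGO} E. Fern\'andez-Cara, F. Guill\'en, R. R. Ortega, Some theoretical results concerning non Newtonian fluids of the Oldroyd kind, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 1--29.

\bibitem{GiSo} Y. Giga, H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains, J. Funct. Anal. 102 (1991), 72--94.

\bibitem{GS} C. Guillop\'e, J.-C. Saut, Existence results for the flow of viscoelastic fluids with a differential constitutive law, Nonlinear Anal. 15 (1990), 849--869.

\bibitem{HWWZ} J. Huang, Y. Wang, H. Wen, R. Zi, Optimal time-decay estimates for an Oldroyd-B model with zero viscosity, J. Differential Equations 306 (2022), 456--491.

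\bibitem{IS} D. Iftimie, F. Sueur, Viscous boundary layers for the Navier--Stokes equations with the Navier slip conditions, Arch. Ration. Mech. Anal. 199 (2011), 145--175.

\bibitem{Oldroyd} J. G. Oldroyd, On the formulation of rheological equations of state, Proc. Roy. Soc. London Ser. A 200 (1950), 523--541.

\bibitem{Pazy} A. Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations, Springer, New York, 1983.

\bibitem{WW} Y. Wang, H. Wen, The vanishing diffusion limit for an Oldroyd-B model in $\mathbb{R}^2_+$, arXiv:2305.12377. Statement and equation numbers refer to the arXiv version.

\bibitem{WZZ} Y. Wang, S. Zhang, Z. Zhang, Global well-posedness of strong solutions to the initial-boundary value problem for a two-dimensional stress-diffusive Oldroyd-B model in the creeping flow regime, arXiv:2608.25333.

\end{thebibliography}

\end{document}
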